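\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\brk}{\underline{\mathbf{rk}}}
\newcommand{\rk}{\mathbf{rk}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}

\title[Border rank lower bounds for simple Lie algebras]{Border rank lower bounds for simple Lie algebras beyond twice the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
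We prove that the structure tensor of a complex simple Lie algebra of dimension $m$ has border rank at least $\frac{17}{8}m-O(m^{3/4})$. For the orthogonal and symplectic Lie algebras the leading constant improves to $\frac{11}{5}$. These bounds exceed the bound of de Groote and Heintz for the rank, which we raise to $\frac52m-O(m^{3/4})$. The same results hold for the Jordan algebras of matrices. In particular, the symmetrized matrix multiplication polynomial $\tr(x^3)$ on $n\times n$ matrices has border Waring rank at least $\frac{17}{8}n^2-O(n^{3/2})$, which is larger than its cactus rank by a constant factor. The proof degenerates a decomposition to a Borel-fixed subspace and treats all such subspaces at once, by comparing the kernel of a Koszul flattening with the centralizer of a single matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complexity of the Lie bracket and of the Jordan product of matrices. The multiplication of an algebra $A$ is a tensor $T_A\in A^\vee\otimes A^\vee\otimes A$, called its structure tensor. The rank $\rk(T)$ of a tensor $T$ is the least $r$ such that $T$ is a sum of $r$ decomposable tensors. Its border rank $\brk(T)$ is the least $r$ such that $T$ is a limit of such sums. We refer to \cite{BCS} for the role of these numbers in complexity theory. A commutator costs two matrix products, and a matrix product can be read off from a commutator of block matrices. Hence $\brk(T_{\mathfrak{sl}_n})=n^{\omega+o(1)}$, where $\omega$ is the exponent of matrix multiplication.

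For tensors in $\CC^m\otimes\CC^m\otimes\CC^m$, the value $2m$ is a threshold for border rank lower bounds. Koszul flattenings \cite{LO15} give less than $2m$. For $n\times n$ matrix multiplication, where $m=n^2$, Landsberg and Micha\l{}ek \cite{LM18} obtained $2n^2-\lceil\log_2n\rceil-1$. The threshold has been passed by a constant factor for tensors designed for that purpose: Landsberg and Micha\l{}ek \cite{LMhay} reached $2.02m$, and Lovitz \cite{Lov26} reached $3m-11m^{3/4}$.

\subsection{Results}
De Groote and Heintz \cite{dGH86} proved in 1986 that $\rk(T_{\mathfrak{sl}_n})\ge 2n^2-n-1$. Bari \cite{Bar22} proposed the tensors $T_{\mathfrak{sl}_n}$ as candidates for an explicit sequence of high border rank. He obtained lower bounds for $\mathfrak{sl}_3$, $\mathfrak{sl}_4$, $\mathfrak{so}_4$ and $\mathfrak{so}_5$, among them $\brk(T_{\mathfrak{sl}_3})\ge16=2\dim\mathfrak{sl}_3$. This left open whether simple Lie algebras of large dimension pass the threshold. To our knowledge, no bound with leading constant greater than $2$ was known for them, even for the rank. We show that all of them pass it by a constant factor.

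\begin{theorem}[Theorem~\ref{thm:border}]\label{thm:introborder}
If $\fg$ is a complex simple Lie algebra of dimension $m$, then
\[
\brk(T_\fg)\ge \tfrac{17}{8}\,m-O(m^{3/4}).
\]
If $\fg$ is orthogonal or symplectic, then $\brk(T_\fg)\ge\frac{11}{5}m-O(m^{3/4})$.
\end{theorem}

All implied constants in this paper are absolute. For the rank we get a larger leading term.

\begin{theorem}[Theorem~\ref{thm:rank}]\label{thm:introrank}
If $\fg$ is a complex simple Lie algebra of dimension $m$, then $\rk(T_\fg)\ge\frac52m-O(m^{3/4})$.
\end{theorem}

Both theorems also hold for Jordan algebras of matrices. Their structure tensors are the polarizations of the cubic $\tr(x^3)$. Chiantini, Hauenstein, Ikenmeyer, Landsberg and Ottaviani \cite{CHILO} showed that the Waring rank and the border Waring rank of this cubic determine $\omega$. Like every cubic in $m$ variables, it has cactus rank at most $2m$ \cite{BR13}.

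\begin{theorem}[Corollary~\ref{cor:cubic}]
The border Waring rank of $\tr(x^3)$ is at least $\frac{17}{8}n^2-O(n^{3/2})$ on the space of all $n\times n$ matrices, and at least $\frac{11}{10}n^2-O(n^{3/2})$ on the space of symmetric ones. For large $n$, the apolar algebras of these cubics are not smoothable.
\end{theorem}

These results are asymptotic and do not improve the bounds of \cite{Bar22} for small algebras. They are linear in $m$, so they do not determine the border ranks and give no new information on $\omega$.

\subsection{Overview of the method}
We use the framework of Landsberg and Micha\l{}ek \cite{LM17,LM18}, which combines border substitution with Koszul flattenings. Given $c$, a border rank decomposition of $T_A$ of length $r$ produces a Borel-fixed subspace $H\subseteq A$ of codimension $c$ such that the restricted multiplication $H\times A\to A$ has border rank at most $r-c$. We have no control over which $H$ occurs, so we need a lower bound that is valid for all of them.

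The new ingredient is Proposition~\ref{prop:test}. Write $n=NL$ and suppose that $H$ contains $u\otimes\xi$ for one $N\times N$ matrix $u$ and enough $L\times L$ matrices $\xi$. We bound the kernel of a Koszul flattening in terms of the dimension of the centralizer of $u$. In Section~\ref{s:borel} we show that every Borel-fixed subspace of suitable codimension admits a matrix $u$ with small centralizer.

The following example explains the constant $\frac{17}{8}$. Let $H$ consist of the $n\times n$ matrices whose first $k$ columns vanish, so that $c=kn$. For ordinary matrix multiplication, $H$ annihilates a space of dimension $kn$, and the loss in the flattening bound cancels the gain $c$. On the other hand, the centralizer of a general element of $H$ has dimension only $k^2+n-k$. For the commutator the loss is therefore quadratic in $k$, and the resulting bound is about
\[
kn+2(n^2-k^2).
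\]
Its maximum is $\frac{17}{8}n^2$, attained at $k=n/4$. We prove that, up to lower order terms, no other Borel-fixed subspace of this codimension causes a greater loss.

\section{Background and notation}\label{s:notation}

\subsection{Notation}\label{subsec:not}
The ground field is $\CC$. We write $[n]=\{1,\ldots,n\}$, and $E_{ij}\in\Mat_n$ are the matrix units. Let $\Omega_n^+$ be the antidiagonal $n\times n$ matrix whose antidiagonal entries equal $1$. For even $n$, let $\Omega_n^-$ be obtained from it by changing the signs of the last $n/2$ rows.

Fix $\eps\in\{1,-1\}$ and put $x\circ y=xy+\eps yx$. We consider the following algebras $A=A_n$ with product $\circ$, each with a group $G$ acting on it by conjugation.
\begin{enumerate}[label=(\Roman*)]
\item $A_n=\Mat_n$ and $G=\mathrm{GL}_n$.
\item Fix a sign, let $\Omega=\Omega_n^\pm$ and put $x^*=\Omega^{-1}x^\tp\Omega$. Then
\[
A_n=\{x\in\Mat_n\mid x^*=\eps x\},
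\]
and $G$ is the special orthogonal or symplectic group of $\Omega$. Here $\dim A_n=n(n\pm1)/2$.
\end{enumerate}
For $\eps=-1$ these are the Lie algebras $\mathfrak{gl}_n$, $\mathfrak{so}_n$ and $\mathfrak{sp}_n$. For $\eps=1$ they are the three series of Jordan algebras of matrices. Since $\mathfrak{gl}_n$ is the direct sum of $\mathfrak{sl}_n$ and its center, the structure tensors of $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$ have equal ranks and equal border ranks. The five exceptional Lie algebras are absorbed by the error terms in Theorems~\ref{thm:introborder} and~\ref{thm:introrank}. It is thus enough to treat cases (I) and (II).

The group $G$ preserves $T_A$. Its upper triangular elements form a Borel subgroup $\BB$. We use three elementary facts.
\begin{enumerate}[label=(\alph*)]
\item\label{f:concise} For $n\ge3$, an element $x\in A$ with $x\circ A=0$ is a scalar matrix. In particular, $\brk(T_A)\ge\dim A-1$.
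\item\label{f:sub} If $n'\le n$ is even, then $A_{n'}$ is isomorphic to a subalgebra of $A_n$. In case (II), take the operators supported on a nondegenerate subspace of dimension $n'$. Hence the rank and the border rank of $T_{A_{n'}}$ are at most those of $T_{A_n}$.
\item\label{f:sym} In case (II), the map $y\mapsto Y=y\Omega^{-1}$ identifies $A$ with the space of symmetric matrices or with the space of skew-symmetric matrices. Since $x^\tp=\eps\Omega x\Omega^{-1}$ for $x\in A$, it turns $y\mapsto x\circ y$ into $Y\mapsto xY+Yx^\tp$.
\end{enumerate}

\subsection{Border substitution}
For a subspace $H\subseteq A$ and $T\in A^\vee\otimes A^\vee\otimes A$, let $T|_H\in H^\vee\otimes A^\vee\otimes A$ be the restriction in the first factor. For fixed $c$ and $q$, the set
\begin{equation}\label{eq:closed}
\{(T,H)\mid \codim H=c,\ \brk(T|_H)\le q\}
\end{equation}
is closed in the product of the tensor space and the Grassmannian. This is seen by trivializing the tautological bundle locally.

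Border substitution is due to Bl\"aser and Lysikov \cite{BL16} and to Landsberg and Micha\l{}ek \cite{LM17}. Its Borel-fixed form is from \cite{LM17,LM18}. We include the proof of the version that we need.

\begin{lemma}\label{lem:subst}
If $0\le c\le\min\{\dim A,\brk(T_A)\}$, then there is a $\BB$-fixed subspace $H\subseteq A$ of codimension $c$ with $\brk(T_A)\ge c+\brk(T_A|_H)$.
\end{lemma}
\begin{proof}
Let $r=\brk(T_A)$ and consider \eqref{eq:closed} with $q=r-c$. Its projection to the tensor space is closed. This projection contains every tensor $\sum_{i=1}^r\alpha_i\otimes\beta_i\otimes z_i$, because one can take $H$ inside the common kernel of $\alpha_1,\ldots,\alpha_c$. Hence it contains $T_A$. The fiber over $T_A$ is nonempty, projective and $\BB$-stable, so it has a fixed point by Borel's fixed point theorem.
\end{proof}

\subsection{Koszul flattenings}
Let $L\ge1$ and let $W$ be a vector space with basis $e_1,\ldots,e_{2L-1}$. Given $x_1,\ldots,x_{2L-1}\in H$, the associated Koszul flattening \cite{LO15} is
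\begin{equation}\label{eq:Phi}
\Phi\colon A\otimes\Lambda^{L-1}W\to A\otimes\Lambda^LW,\qquad y\otimes\eta\mapsto\sum_s(x_s\circ y)\otimes(e_s\wedge\eta).
\end{equation}
This map depends linearly on $T_A|_H$. The same construction applied to a decomposable tensor gives a map of rank at most $\binom{2L-2}{L-1}$, the rank of exterior multiplication by a nonzero vector. Put
\[
b=\dim\Lambda^{L-1}W=\dim\Lambda^LW=\Big(2-\frac1L\Big)\binom{2L-2}{L-1}.
\]
By semicontinuity of matrix rank,
\begin{equation}\label{eq:koszul}
\brk(T_A|_H)\ge\Big(2-\frac1L\Big)\Big(\dim A-\frac{\dim\ker\Phi}{b}\Big).
\end{equation}

\subsection{Centralizers}
For a square matrix $u$, let $\zeta(u)$ be the dimension of its centralizer in the full matrix algebra. Let $\nu_{\mu,j}(u)$ be the number of its Jordan blocks with eigenvalue $\mu$ and size at least $j$. The classical formula of Frobenius states that
\begin{equation}\label{eq:frob}
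\dim\{Y\mid uY=Y\tilde u\}=\sum_{\mu\in\CC}\sum_{j\ge1}\nu_{\mu,j}(u)\,\nu_{\mu,j}(\tilde u).
\end{equation}
By the Cauchy--Schwarz inequality, this number is at most $\sqrt{\zeta(u)\zeta(\tilde u)}$. Neither transposition nor multiplication by a nonzero scalar changes $\zeta$. Therefore
\begin{equation}\label{eq:CS}
\dim\{Y\mid uY+\theta Yu'=0\}\le\zeta(u)\qquad\text{for }\theta\ne0\text{ and }u'\in\{u,-u,u^\tp\}.
\end{equation}

\section{Centralizer test}\label{s:test}

In this section we bound the kernel of \eqref{eq:Phi} for a particular choice of the $x_s$. The first lemma is a form of the invertibility statement behind the bound of Landsberg and Ottaviani \cite{LO15} for matrix multiplication.

\begin{lemma}\label{lem:iso}
Let $v_1,\ldots,v_{2L-1}$ and $w_1,\ldots,w_{2L-1}$ be two families in $\CC^L$, in each of which any $L$ vectors are linearly independent. Then
\[
\CC^L\otimes\Lambda^{L-1}W\to\CC^L\otimes\Lambda^LW,\qquad y\otimes\eta\mapsto\sum_s v_sw_s^\tp y\otimes(e_s\wedge\eta)
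\]
is an isomorphism.
\end{lemma}
\begin{proof}
Let $e_S$ denote the standard basis vectors of $\Lambda^{L-1}W$. Consider the vector space with basis $[s,S]$, where $S\subseteq[2L-1]$ has $L-1$ elements and $s\notin S$. Our map is the composition of
\[
y\otimes e_S\mapsto\sum_{s\notin S}(w_s^\tp y)\,[s,S]\qquad\text{and}\qquad[s,S]\mapsto v_s\otimes(e_s\wedge e_S).
\]
The first map is a direct sum over $S$ of $L\times L$ matrices whose rows are $L$ of the vectors $w_s^\tp$. The second is a direct sum over the sets $S\cup\{s\}$ of $L\times L$ matrices whose columns are, up to sign, $L$ of the vectors $v_s$. All these matrices are invertible.
\end{proof}

From now on we put
\[
v_s=(1,s,\ldots,s^{L-1})^\tp,\qquad \xi_s=v_sv_s^\tp\Omega_L^+\in\Mat_L\qquad(s\in[2L-1]).
\]
Lemma~\ref{lem:iso} applies both to the family $(\xi_s)$ and to the family $(\xi_s^\tp)$.

Let $n=NL$ with $N$ even. We view $\Mat_n=\Mat_N\otimes\Mat_L$ as the space of $N\times N$ arrays of $L\times L$ blocks. We have $\Omega_n^\pm=\Omega_N^\pm\otimes\Omega_L^+$, and each $\xi_s$ is self-adjoint with respect to $\Omega_L^+$. Thus $u\otimes\xi_s\in A_n$ whenever $u\in A_N$.

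\begin{proposition}\label{prop:test}
Let $H$ be a subspace of $A=A_n$. Suppose that $u\in A_N$ satisfies $u\otimes\xi_s\in H$ for all $s$. Then
\[
\brk(T_A|_H)\ge\Big(2-\frac1L\Big)\cdot
\begin{cases}
\dim A-L^2\zeta(u)&\text{in case \textup{(I)}},\\[2pt]
\dim A-\frac12L^2\big(\zeta(u)+N\big)&\text{in case \textup{(II)}}.
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $x_s=u\otimes\xi_s$. Put $(u',\xi_s')=(\eps u,\xi_s)$ in case (I) and $(u',\xi_s')=(u^\tp,\xi_s^\tp)$ in case (II), and let $x_s'=u'\otimes\xi_s'$. Consider
\[
\Psi\colon\Mat_n\otimes\Lambda^{L-1}W\to\Mat_n\otimes\Lambda^LW,\qquad Y\otimes\eta\mapsto\sum_s(x_sY+Yx_s')\otimes(e_s\wedge\eta).
\]
We first show that
\begin{equation}\label{eq:kerPsi}
\dim\ker\Psi\le bL^2\zeta(u).
\end{equation}
This step is valid for an arbitrary square matrix $u$ of any size.

Define $K_1,K_2\colon\Mat_L\otimes\Lambda^{L-1}W\to\Mat_L\otimes\Lambda^LW$ by
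\[
K_1(y\otimes\eta)=\sum_s\xi_sy\otimes(e_s\wedge\eta),\qquad K_2(y\otimes\eta)=\sum_sy\xi_s'\otimes(e_s\wedge\eta).
\]
The map $K_1$ acts separately on the columns of $y$, and $K_2$ acts separately on its rows. By Lemma~\ref{lem:iso}, both are isomorphisms. Let $\lambda$ be left multiplication by $u$ on $\Mat_N$, and let $\rho$ be right multiplication by $u'$. Then $\Psi=\lambda\otimes K_1+\rho\otimes K_2$, so $\Psi$ has the same kernel as
\[
\lambda\otimes\mathrm{id}+\rho\otimes K_1^{-1}K_2.
\]
Choose a basis in which the invertible operator $K_1^{-1}K_2$ is triangular. The displayed map becomes block triangular, with $bL^2$ diagonal blocks of the form $\lambda+\theta\rho$, where $\theta\ne0$. By \eqref{eq:CS}, each of them has a kernel of dimension at most $\zeta(u)$. This proves \eqref{eq:kerPsi}.

In case (I) we have $\Phi=\Psi$, and the proposition follows from \eqref{eq:koszul}.

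In case (II), identify $\Mat_n$ with $V\otimes V$, where $V=\CC^N\otimes\CC^L$. Then $Y\mapsto xY+Yx^\tp$ becomes $x\otimes1+1\otimes x$. The map $\Psi$ commutes with the involution $\tau$ that exchanges the two copies of $V$. By fact~\ref{f:sym}, $\ker\Phi$ is one of the two eigenspaces of $\tau$ on $\ker\Psi$.

Let $\CC^N=\bigoplus_aU_a$ be a decomposition into Jordan blocks of $u$, and put $V_a=U_a\otimes\CC^L$. Each $V_a$ is stable under all the $x_s$. Hence
\[
\ker\Psi=\bigoplus_{a,a'}\mathcal K_{aa'},\qquad\text{where }\mathcal K_{aa'}\subseteq V_a\otimes V_{a'}\otimes\Lambda^{L-1}W,
\]
and $\tau$ exchanges $\mathcal K_{aa'}$ with $\mathcal K_{a'a}$. The centralizer of a single Jordan block has dimension equal to its size. Applying \eqref{eq:kerPsi} to $u|_{U_a}$, we get $\dim\mathcal K_{aa}\le bL^2\dim U_a$. It follows that
\[
\dim\ker\Phi\le\frac12\sum_{a\ne a'}\dim\mathcal K_{aa'}+\sum_a\dim\mathcal K_{aa}
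=\frac12\dim\ker\Psi+\frac12\sum_a\dim\mathcal K_{aa}\le\frac{bL^2}{2}\big(\zeta(u)+N\big).
\]
We conclude by \eqref{eq:koszul}.
\end{proof}

\section{Borel-fixed subspaces}\label{s:borel}

We now find a matrix $u$ to which Proposition~\ref{prop:test} can be applied. We keep $n=NL$ with $N$ even, and we assume that $L\ge8$.

\subsection{The diagram of a subspace}
For $i\in[n]$ put $\bar i=n+1-i$. A position $(i,j)\in[n]^2$ is called \emph{ordinary} if $j\ne i$ and, in case (II), also $j\ne\bar i$. For an ordinary position let
\[
F_{ij}=E_{ij}\quad\text{in case (I)},\qquad F_{ij}=E_{ij}+\eps E_{ij}^*\quad\text{in case (II)}.
\]
In case (II) we have $E_{ij}^*=\pm E_{\bar j\bar i}$, and hence $F_{ij}=\pm F_{\bar j\bar i}$. We call $(\bar j,\bar i)$ the \emph{mirror image} of $(i,j)$. An element of $A_n$ supported on ordinary positions is a linear combination of the $F_{ij}$ with $(i,j)$ in its support.

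We use the same terms for $A_N$ and $[N]^2$. If $(p,q)\in[N]^2$ is ordinary, then so is every position of $[n]^2$ that lies in the block $(p,q)$.

\begin{lemma}\label{lem:move}
Let $H\subseteq A_n$ be $\BB$-fixed. Let $(i,j)$ and $(i'',j'')$ be ordinary positions with $i''\le i-8$ and $j''\ge j+8$. If $F_{ij}\in H$, then $F_{i''j''}\in H$.
\end{lemma}
\begin{proof}
For $a<a'$, put $X_{aa'}=E_{aa'}$ in case (I) and $X_{aa'}=E_{aa'}-E_{aa'}^*$ in case (II). These matrices lie in the Lie algebra of $\BB$, so $[X_{aa'},H]\subseteq H$. If $(i,j)$ is ordinary, then
\begin{align*}
[X_{i'i},F_{ij}]&=F_{i'j}&&\text{if $i'<i$, $i'\ne\bar i$ and $(i',j)$ is ordinary},\\
[X_{jj'},F_{ij}]&=-F_{ij'}&&\text{if $j'>j$, $j'\ne\bar j$ and $(i,j')$ is ordinary}.
\end{align*}
Indeed, these identities are immediate with $E$ in place of $F$. In case (II) one then uses that $[X,y^*]=[X,y]^*$ whenever $X^*=-X$.

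There are at least seven integers strictly between $i''$ and $i$, and at least seven strictly between $j$ and $j''$. Choose $i''<i'<i$ outside $\{\bar i,\overline{i''},j,\bar j\}$. Then choose $j<j'<j''$ outside $\{\bar j,\overline{j''},i',\overline{i'},i'',\overline{i''}\}$. One of the two identities applies to each step of
\[
(i,j)\to(i',j)\to(i',j')\to(i'',j')\to(i'',j''),
\]
which proves the lemma.
\end{proof}

A \emph{diagram} is a subset $D\subseteq[N]^2$ such that $(p,q)\in D$ implies $(p',q')\in D$ for all $p'\ge p$ and $q'\le q$. In case (II) we also require $D$ to be equal to its mirror image. Let $\mathcal U_D\subseteq A_N$ be the linear space of matrices supported on ordinary positions outside $D$.

\begin{lemma}\label{lem:diagram}
Let $H\subseteq A_n$ be a $\BB$-fixed subspace of codimension $c$. There is a diagram $D$ such that $u\otimes\xi_s\in H$ for all $u\in\mathcal U_D$ and all $s$, and
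\[
|D|+\frac N2\le
\begin{cases}
c/L^2+5N&\text{in case \textup{(I)}},\\
2c/L^2+5N&\text{in case \textup{(II)}}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $Z\subseteq[n]^2$ be the set of ordinary positions $(i,j)$ with $F_{ij}\notin H$. The $F_{ij}$ are weight vectors for the diagonal torus of $G$, which acts on $A_n/H$. Distinct ordinary positions give distinct weights, except for mirror images in case (II). Hence $|Z|\le c$ in case (I) and $|Z|\le2c$ in case (II).

Let $D$ consist of all $(p,q)$ such that some block $(p',q')$ with $p'\le p$ and $q'\ge q$ meets $Z$. This is a diagram. If $u\in\mathcal U_D$, then $u\otimes\xi_s$ is an element of $A_n$ supported on ordinary positions outside $Z$, so it belongs to $H$.

If $(p,q)$ and $(p-2,q+2)$ both lie in $D$, then Lemma~\ref{lem:move} shows that every ordinary position in the block $(p,q)$ belongs to $Z$. Each of the $2N-1$ lines $p+q=\mathrm{const}$ meets $D$ in an interval. Thus $(p-2,q+2)\in D$ for all but at most $4N$ elements $(p,q)\in D$. At most $2n$ positions of $[n]^2$ are not ordinary, so
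\[
(|D|-4N)L^2\le|Z|+2n.
\]
The lemma follows, since $2n/L^2=2N/L\le N/2$.
\end{proof}

\subsection{A matrix with small centralizer}

\begin{proposition}\label{prop:small}
Let $D$ be a diagram.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In case \textup{(I)}, if $|D|+\frac N2\le\frac14N^2$, then there is $u\in\mathcal U_D$ with $\zeta(u)\le\frac1{16}N^2+6N$.
\item In case \textup{(II)}, if $|D|+\frac N2\le\frac9{25}N^2$, then there is $u\in\mathcal U_D$ with $\zeta(u)\le\frac2{25}N^2+6N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call $p\in[N-1]$ a \emph{cut} if $(p+1,p)\in D$, and let $k$ be the number of cuts. Separating $p$ from $p+1$ at every cut divides $[N]$ into $k+1$ intervals. In case (II) the set of cuts is stable under $p\mapsto N-p$. Let
\[
d=\max\big(\{0\}\cup\{q-p\mid(p,q)\in D\}\big).
\]
We bound the centralizer in terms of $kd$, and then we bound $kd$ in terms of $|D|$.

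\begin{claim}\label{cl:general}
A general $u\in\mathcal U_D$ satisfies $\zeta(u)\le kd+6N$.
\end{claim}
\begin{proof}
Consider the following two conditions on $u\in\mathcal U_D$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Every eigenspace of $u$ has dimension at most $d+2$.
\item\label{C2} The eigenvalues of algebraic multiplicity at least $3$ have total multiplicity at most $k+2$.
\end{enumerate}
Both are Zariski open. Indeed, the failure of each is a closed condition on the variety of matrices $u\in\mathcal U_D$ with an ordering of their eigenvalues, and this variety is finite over $\mathcal U_D$. We show that each condition holds at some point.

The positions $(p,p+d+1)$ lie outside $D$, and at most one of them is not ordinary. The ordinary ones form a set equal to its mirror image. Hence some element of $\mathcal U_D$ has exactly this set as its support. It is nilpotent of rank at least $N-d-2$, so it satisfies \ref{C1}.

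For \ref{C2} in case (I), choose disjoint pairs $\{p,p+1\}$ inside the $k+1$ intervals, leaving at most one index unpaired in each interval. In case (II), do the same inside $[N/2]$, which the cuts divide into at most $k/2+1$ intervals. For each chosen pair, the positions $(p+1,p)$ and $(p,p+1)$ are ordinary and lie outside $D$. Take distinct positive real numbers $t_p$ and form the sum over the chosen pairs
\begin{equation}\label{eq:pairs}
\sum_pt_p(F_{p,p+1}+F_{p+1,p})\in\mathcal U_D.
\end{equation}
Its nonzero eigenvalues are the numbers $\pm t_p$. Each has multiplicity $1$ in case (I) and $2$ in case (II). The eigenvalue $0$ has multiplicity at most $k+2$. Thus \ref{C2} holds.

A general $u\in\mathcal U_D$ therefore satisfies both conditions. By \eqref{eq:frob}, an eigenvalue contributes to $\zeta(u)$ at most the product of its geometric and algebraic multiplicities. Since $k,d\le N-1$, we get
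\[
\zeta(u)\le2N+(d+2)(k+2)\le kd+6N.\qedhere
\]
\end{proof}

Put $\kappa=k/N$ and $\delta=d/N$. Both numbers lie in $[0,1]$.

\begin{claim}\label{cl:area}
We have $\kappa\delta\le\frac1{16}$ in \textup{(i)} and $\kappa\delta\le\frac2{25}$ in \textup{(ii)}.
\end{claim}
\begin{proof}
We may assume that $d\ge1$. If $p>q$ lie in different intervals, then $(p,q)\in D$. As there are $k+1$ nonempty intervals, at most $\binom{N-k}2$ pairs lie in a common interval. The number of elements of $D$ strictly below the diagonal is thus at least
\begin{equation}\label{eq:below}
\binom N2-\binom{N-k}2\ge kN-\frac{k^2}2-\frac N2.
\end{equation}
Choose $(a,a+d)\in D$. Then $a,\ldots,a+d-1$ are cuts, so $\delta\le\kappa$. Moreover, $D$ contains the triangle
\[
\Delta=\{(p,q)\mid a\le p<q\le a+d\},
\]
which lies strictly above the diagonal and has at least $d^2/2$ elements.

In (i) we obtain
\[
\kappa-\frac{\kappa^2}2+\frac{\delta^2}2\le\frac14.
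\]
The function $\kappa-\kappa^2/2$ increases on $[0,1]$ and equals $\frac38$ at $\frac12$. Hence $\kappa<\frac12$ and $\kappa+\delta\le1$. It follows that
\[
\sqrt{\kappa\delta}\le\frac{\kappa+\delta}2=\kappa-\frac{\kappa-\delta}2\le\kappa-\frac{(\kappa-\delta)(\kappa+\delta)}2\le\frac14.
\]

In (ii), suppose first that $N/2$ is not a cut. Then $\{a,\ldots,a+d\}$ lies in one half of $[N]$. The mirror image of $\Delta$ is a second triangle in $D$, disjoint from $\Delta$, and it gives $d$ further cuts. Together with \eqref{eq:below}, this yields
\[
2\delta\le\kappa\qquad\text{and}\qquad\kappa-\frac{\kappa^2}2+\delta^2\le\frac9{25}.
\]
Since $\frac9{25}<\frac38$, we again have $\kappa<\frac12$. Assume that $\kappa\delta>\frac2{25}$. Then $\kappa>\frac25$ by the first inequality, and the second gives
\[
f(\kappa)<\frac9{25},\qquad\text{where }f(t)=t-\frac{t^2}2+\frac4{625\,t^2}.
\]
However, $f(\frac25)=\frac9{25}$, and on $[\frac25,\frac12]$ we have $f'(t)=1-t-\frac8{625t^3}\ge\frac12-\frac15>0$. This is a contradiction.

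Suppose finally that $N/2$ is a cut. Then each half of $[N]$ consists of $(k+1)/2$ intervals. The number of pairs in a common interval is at most
\[
2\binom{(N-k+1)/2}2\le\frac{(N-k)^2}4.
\]
Counting the elements of $D$ below the diagonal gives $\frac12-\frac14(1-\kappa)^2\le\frac9{25}$, that is, $(1-\kappa)^2\ge0.56$. Hence $\kappa<0.26$ and $\kappa\delta\le\kappa^2<\frac2{25}$.
\end{proof}

The proposition follows from Claims~\ref{cl:general} and~\ref{cl:area}.
\end{proof}

\section{Border rank of the structure tensors}\label{s:border}

\begin{theorem}\label{thm:border}
Let $A=A_n$ be one of the algebras of Subsection~\ref{subsec:not}. Then
\[
\brk(T_A)\ge
\begin{cases}
\frac{17}8\dim A-O(n^{3/2})&\text{in case \textup{(I)}},\\[2pt]
\frac{11}5\dim A-O(n^{3/2})&\text{in case \textup{(II)}}.
\end{cases}
\]
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Replacing $n$ by the largest even square not exceeding it changes $\dim A_n$ by $O(n^{3/2})$. By fact~\ref{f:sub}, we may therefore assume that $n=NL$, where $N=L$ is even and at least $20$. Put
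\[
c=\frac14n^2-5N^3\quad\text{in case (I)},\qquad c=\Big\lfloor\frac9{50}n^2-\frac52N^3\Big\rfloor\quad\text{in case (II)}.
\]
Then $0\le c\le\dim A-1$. By fact~\ref{f:concise} and Lemma~\ref{lem:subst}, there is a $\BB$-fixed subspace $H$ of codimension $c$ with
\[
\brk(T_A)\ge c+\brk(T_A|_H).
\]
Let $D$ be the diagram given by Lemma~\ref{lem:diagram}. By the choice of $c$, it satisfies the hypothesis of Proposition~\ref{prop:small}. We apply Proposition~\ref{prop:test} to the resulting matrix $u\in\mathcal U_D$. In case (I) this gives
\[
\brk(T_A)\ge\frac14n^2+2\Big(n^2-\frac1{16}n^2\Big)-O(N^3)=\frac{17}8n^2-O(n^{3/2}).
\]
In case (II) we have $\dim A=\frac12n^2+O(n)$, and we get
\[
\brk(T_A)\ge\frac9{50}n^2+2\Big(\frac12n^2-\frac1{25}n^2\Big)-O(N^3)=\frac{11}{10}n^2-O(n^{3/2}).\qedhere
\]
\end{proof}

Recall that the apolar algebra of a form $f$ is the quotient of the ring of differential operators with constant coefficients by the annihilator of $f$. A commutative associative algebra of finite dimension $r$ is smoothable if it is a flat limit of algebras isomorphic to $\CC^r$.

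\begin{corollary}\label{cor:cubic}
Let $\eps=1$ and let $f(x)=\tr(x^3)$ on $A=A_n$. The bounds of Theorem~\ref{thm:border} hold for
\begin{enumerate}[label=\textup{(\roman*)}]
\item the border Waring rank of $f$;
\item the dimension of any smoothable algebra that surjects onto the apolar algebra $R$ of $f$.
\end{enumerate}
In particular, $R$ is not smoothable for large $n$.
\end{corollary}
\begin{proof}
The polarization of $f$ is $(x,y,z)\mapsto\frac12\tr((x\circ y)z)$. The form $\tr(xy)$ is nondegenerate on $A$. In case (II) this holds because the two eigenspaces of $x\mapsto x^*$ are orthogonal complements in $\Mat_n$. Hence the polarization is isomorphic to $T_A$. A sum of $r$ cubes polarizes to a tensor of rank at most $r$, which proves (i).

The algebra $R$ is graded, with Hilbert function $(1,\dim A,\dim A,1)$, and its multiplication $R_1\times R_1\to R_2$ is isomorphic to $T_A$. Thus $T_A$ is a restriction of the structure tensor of any algebra that surjects onto $R$. The structure tensor of a smoothable algebra of dimension $r$ has border rank at most $r$, as it is a limit of tensors of rank $r$ (compare \cite{BL16}). This proves (ii). The last assertion follows from $\dim R=2\dim A+2$.
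\end{proof}

For $\Omega=\Omega_n^+$ and $\eps=1$, the algebra $A_n$ is conjugate to the algebra of symmetric matrices. This gives the statement on symmetric matrices in the introduction.

\section{Rank of the structure tensors}\label{s:rank}

For an exact decomposition, the classical substitution method (see \cite{BCS}) lets us choose the limiting subspace. We take the block diagonal matrices, for which the loss in Proposition~\ref{prop:test} is of lower order.

\begin{theorem}\label{thm:rank}
Let $A=A_n$ be one of the algebras of Subsection~\ref{subsec:not}. Then
\[
\rk(T_A)\ge\tfrac52\dim A-O(n^{3/2}).
\]
\end{theorem}
\begin{proof}
As before, we may assume that $n=NL$, where $N=L$ is large and divisible by $4$. Divide the matrices into blocks of size $2L\times2L$. Let $A^0$, $A^+$ and $A^-$ consist of the elements of $A$ that are, respectively, block diagonal, strictly block upper triangular and strictly block lower triangular. Then $A=A^-\oplus A^0\oplus A^+$. Transposition preserves $A$ and exchanges $A^+$ with $A^-$, and $\dim A^0\le2Ln$. Hence
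\[
c:=\dim A^+=\tfrac12\dim A-O(n^{3/2}).
\]

Write $T_A=\sum_{i=1}^r\alpha_i\otimes\beta_i\otimes z_i$ with $r=\rk(T_A)$. By fact~\ref{f:concise}, the forms $\alpha_i$ have no common nonzero zero in $A^+$. After renumbering, $\alpha_1,\ldots,\alpha_c$ restrict to a basis of $(A^+)^\vee$. Their common kernel $H$ in $A^0\oplus A^+$ is the graph of a linear map $A^0\to A^+$, and $\rk(T_A|_H)\le r-c$.

Let $g_t\in G$ be the diagonal matrix that acts on the $a$-th block of coordinates by $t^{N/2+1-2a}$, for $a\in[N/2]$. Conjugation by $g_t$ preserves $T_A$, fixes $A^0$ pointwise and contracts $A^+$ to zero as $t\to0$. Thus $g_tHg_t^{-1}$ tends to $A^0$. Since \eqref{eq:closed} is closed, we obtain
\[
\brk(T_A|_{A^0})\le r-c.
\]

Let $u$ be the matrix \eqref{eq:pairs} formed with the pairs $\{1,2\},\{3,4\},\ldots$ that cover $[N]$ in case (I) and $[N/2]$ in case (II). All its eigenvalues have multiplicity at most $2$, so $\zeta(u)\le2N$. Furthermore, $u\otimes\xi_s\in A^0$ for all $s$. Proposition~\ref{prop:test} gives $\brk(T_A|_{A^0})\ge2\dim A-O(n^{3/2})$, and the theorem follows.
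\end{proof}

\end{document}
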